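# Muon anomalous magnetic moment and the detection of higgsino dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parameter scans have long shown that the supersymmetric contribution $\Delta a_\mu$ to the muon anomalous magnetic moment is correlated with neutralino–nucleon scattering. For neutralinos with a substantial higgsino component we replace this correlation by an inequality. It holds for the full one-loop contribution, for arbitrary complex gaugino and higgsino masses, and for all slepton masses above the neutralino mass. When the bino and wino masses have the same phase, its leading form is $|\Delta a_\mu|\lesssim4.7\times10^{-9}\,r\tan\beta$, where $r$ is the neutralino's $Z$ coupling divided by its higgsino fraction. This coefficient is optimal. For any phases, a given $\Delta a_\mu$ sets a lower bound on the direct detection rate. With the LZ limit on Higgs exchange and $\tan\beta=50$, higgsino dark matter can contribute $10^{-9}$ only below 150 GeV if the gaugino masses unify, and only below 700 GeV in general.

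## 1. Experimental Situation

The final Fermilab measurement of $a_\mu=(g-2)/2$ [1] and the 2025 Standard Model prediction [2] differ by

$$a_\mu({\rm exp})-a_\mu({\rm SM})=(3.8\pm6.3)\times10^{-10}.\tag{1}$$

In 2001 the difference was ten times larger, and Baltz and Gondolo [3] attributed it to supersymmetry. Requiring $\Delta a_\mu\ge10^{-9}$ in a scan, they found a neutralino mass below about 500 GeV, a gaugino fraction above 10%, and a lower bound on the direct detection rate. With the excess gone, what is needed is a relation between $\Delta a_\mu$ and the scattering rate that can be read in either direction.

The correlation goes back to Ref. [4]. The closest later work is that of Chakraborti, Heinemeyer and Saha [5]. They scanned higgsino models with real positive parameters and gaugino masses below $10\mu$, and found that all their points explaining the former excess were within reach of xenon detectors. Related studies are Refs. [6,7], and Ref. [8] is a recent review. LZ [9] has since pushed the gaugino masses upward [10], although opposite signs weaken this constraint [11]. For binos coannihilating with sleptons, a numerical analysis gives $|\Delta a_\mu|\lesssim1.2\times10^{-9}$ [12].

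The standard approximate formulas, such as Eqs. (5) and (13) of Ref. [5], already show that both observables fall with the wino mass. We know of no earlier inequality between them. Here we derive one, keeping all mixing effects and assuming no upper limit on any superpartner mass.

## 2. Supersymmetric Models

We work in the Minimal Supersymmetric Standard Model without slepton flavor mixing, in the conventions of Martin and Wells [13]. Masses and mixings are taken at tree level, and $\Delta a_\mu$ is the sum of the one-loop chargino and neutralino diagrams. The lightest neutralino has mass $m$ and components $N_{11},\dots,N_{14}$. Its higgsino fraction, its $Z$ coupling and their ratio are

$$Z_h=|N_{13}|^2+|N_{14}|^2,\qquad X=|N_{13}|^2-|N_{14}|^2,\qquad r=|X|/Z_h.\tag{2}$$

We write $t=\tan\beta$, $s=\sin2\beta$, $c=|\cos2\beta|$ and $\phi=|\arg(M_1/M_2)|\in[0,\pi]$. Gaugino mass unification gives $\phi=0$.

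Table 1 lists our assumptions. The condition on $r$ selects higgsino-like and mixed neutralinos with small $Z$ coupling. The second condition on $t$ holds whenever $t\le60$ and $m\ge70$ GeV.

**Table 1.** The parameter space covered.

| Quantity | Range |
|---|---|
| $M_1,\ M_2,\ \mu$ | complex, with $r\le0.1$ |
| $\tan\beta$ | $t\ge3$ and $m_\mu^2\,t/\cos^2\beta\le m^2/2$ |
| $A_\mu$ | complex, $\lvert A_\mu\rvert\le\lvert\mu\rvert t/3$ |
| smuon and muon sneutrino masses | at least $m$ |

## 3. Bound on the Magnetic Moment

With $v=246$ GeV, define

$$a_0=\frac{m_\mu^2}{4\pi^2v^2}=4.66\times10^{-9},\qquad \rho=r\,\frac{t+1}{t-1},$$

and let $E$ be the positive root of

$$E\cos\frac\phi2+\frac{2m^2}{m_Z^2}E^2=\frac{\rho}{1-\rho-s}.\tag{3}$$

Our main result is that **every model in Table 1 with $E<1/4$ obeys**

$$|\Delta a_\mu|\le\frac{a_0}{1-4E}\left\{E\left[\frac{t}{1-\rho}\left(1+4E+\frac{m_W^2}{3m^2}\right)+2\right]+\frac{m_\mu^2}{12m^2\cos^2\beta}\right\}.\tag{4}$$

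For large $t$ and small $r$ this is essentially $|\Delta a_\mu|\le a_0tE$. At $\phi=0$ we have $E\lesssim r$, and the superpartner masses drop out of the leading term.

For the proof we set $m=1$ and define

$$p_a=|M_a|,\quad \nu=|\mu|,\quad w_1=m_Z^2s_W^2,\quad w_2=m_W^2,\quad w_y=\frac{m_\mu^2}{2\cos^2\beta},$$

$$u_a=w_a/p_a,\qquad \epsilon=u_1+u_2 .$$

We first bound $\epsilon$ by the $Z$ coupling, and then bound $\Delta a_\mu$ by $\epsilon$.

### 3.1 Neutralino mixing

The neutralino mass matrix $M$ has gaugino block ${\rm diag}(M_1,M_2)$, higgsino block $-\mu\sigma_1$ and off-diagonal block $m_Z\gamma h^T$, where $\gamma=(-s_W,c_W)$ and $h=(\cos\beta,-\sin\beta)$. It maps the higgsino vector $h_\perp=(\sin\beta,\cos\beta)$ to a vector of norm $\nu$, so $\nu\ge1$.

The vector $n_a=N_{1a}^*$ satisfies $Mn=n^*$. Put $\zeta=m_Z(\gamma_1n_1+\gamma_2n_2)$. The two higgsino rows give

$$(\nu^2-1)n_3=-\mu^*\zeta\sin\beta-\zeta^*\cos\beta,\qquad(\nu^2-1)n_4=\mu^*\zeta\cos\beta+\zeta^*\sin\beta.\tag{5}$$

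Relations of this type are standard; see for example Ref. [14]. For $\nu>1$ they imply, with $\theta=\arg(\mu^*\zeta^2)$,

$$X=\frac{c|\zeta|^2}{\nu^2-1},\qquad r=\frac{c(\nu^2-1)}{\nu^2+1+2\nu s\cos\theta}.\tag{6}$$

Since $2\nu\le\nu^2+1$ and $(1+s)/c=(t+1)/(t-1)$, we obtain $(\nu^2-1)/(\nu^2+1)\le\rho$. This is also true if $\nu=1$. Hence

$$\nu^2-1\le\frac{2\rho}{1-\rho},\qquad \nu\le\frac1{1-\rho}.\tag{7}$$

Table 1 gives $\rho\le1/5$ and $s\le3/5$, so $\nu\le5/4$ and $\nu s<1$.

We now use the fact that no neutralino is lighter than $m$. For a matrix or number $Q$, let

$$\hat Q=\begin{pmatrix}0&Q^\dagger\\Q&0\end{pmatrix}.$$

Its eigenvalues are plus and minus the singular values of $Q$. Take $\nu s<\lambda<1$ with $\lambda\ne p_a$. Then $\hat M-\lambda$ has exactly four positive eigenvalues.

Split $\hat M-\lambda$ into the gaugino, $h_\perp$ and $h$ sectors. The gaugino block has eigenvalues $\pm p_a-\lambda$, at most two of them positive. The $h_\perp$ block is $-\lambda-s\hat\mu$, which is negative definite. These two blocks couple only to $h$. Eliminating them leaves the $2\times2$ Schur complement $K-\Gamma$, where

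$$K=-\lambda+s\hat\mu+c^2\nu^2(\lambda+s\hat\mu)^{-1},\qquad\Gamma=\sum_aw_a\,\sigma_1(\hat M_a-\lambda)^{-1}\sigma_1 .$$

The eigenvalues of $K$ are $(\nu^2-\lambda^2)/(\lambda\pm\nu s)$. Those of $\Gamma$ are $\lambda B\pm|G|$, with

$$B=\sum_a\frac{w_a}{p_a^2-\lambda^2},\qquad G=\sum_a\frac{w_aM_a}{p_a^2-\lambda^2}.$$

The number of positive eigenvalues is additive under Schur complementation [15]. To reach four we need both $p_a>\lambda$ and $K-\Gamma>0$. Therefore $\lambda B+|G|<(\nu^2-\lambda^2)/(\lambda-\nu s)$. Letting $\lambda\to1$ shows that $p_a>1$ and $\nu>1$, and that at $\lambda=1$

$$|G|+B\le\frac{\nu^2-1}{1-\nu s}\le\frac{2\rho}{1-\rho-s}.\tag{8}$$

Projecting $G$ on the bisector of $M_1$ and $M_2$ gives $|G|\ge\epsilon\cos(\phi/2)$. The Cauchy–Schwarz inequality gives $B\ge\sum_au_a^2/w_a\ge\epsilon^2/m_Z^2$. Comparing with Eq. (3),

$$\epsilon\le2E<1/2.\tag{9}$$

### 3.2 Loop integrals

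Let $S_{\tilde\nu}$ and $S_j$ ($j=1,2$) be the squared sneutrino and smuon masses, all at least 1. Put $q_0=(1-z)/z$, $q_{\tilde\nu}=S_{\tilde\nu}q_0$ and $q_j=S_jq_0$. All integrals run over $0<z<1$. In Feynman parameter form, Eqs. (1.5)–(1.14) of Ref. [13] read

$$\begin{aligned}\Delta a_\mu=\frac{m_\mu}{16\pi^2}\int dz\,\Bigg\{&\sum_k\frac{m_\mu z(1-z)(|c_k^L|^2+|c_k^R|^2)+2z\,m_k{\rm Re}\,c_k^Lc_k^R}{m_k^2+q_{\tilde\nu}}\\+&\sum_{i,j}\frac{-m_\mu(1-z)^2(|n^L_{ij}|^2+|n^R_{ij}|^2)+2(1-z)m_i{\rm Re}\,n^L_{ij}n^R_{ij}}{m_i^2+q_j}\Bigg\}.\end{aligned}\tag{10}$$

Here $k$ labels charginos and $i$ neutralinos. The couplings are $c^L_k=-g_2V_{k1}$, $c^R_k=yU_{k2}$ and

$$n^L_{ij}=\tfrac1{\sqrt2}(g_2N_{i2}+g_1N_{i1})\Lambda^*_{j1}-yN_{i3}\Lambda^*_{j2},\qquad n^R_{ij}=\sqrt2g_1N_{i1}\Lambda_{j2}+yN_{i3}\Lambda_{j1},$$

with $y=\sqrt2m_\mu/(v\cos\beta)$. The unitary matrix $\Lambda$ diagonalizes the smuon mass matrix, whose left–left entry is $S_{\tilde\nu}+cw_2$ and whose left–right entry is $m_\mu(A_\mu^*-\mu t)$. Below we give all contributions in units of $a_0$, using $g_a^2m_\mu^2/16\pi^2=a_0w_a$ and $y^2m_\mu^2/16\pi^2=a_0w_y$.

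The sums over $i$ are entries of the resolvent $R=(\hat M-i\sqrt q)^{-1}$. Its upper left block is $i\sqrt q\,(M^\dagger M+q)^{-1}$, and its lower left block is

$$P_{ab}=\sum_i\frac{m_iN_{ia}N_{ib}}{m_i^2+q}.$$

The chargino sums are expressed in the same way.

We expand the resolvents in the gaugino–higgsino mixing. For $q\ge q_0$ the unmixed gaugino and higgsino resolvents have norms

$$(p_a^2+q)^{-1/2}\le1/p_a,\qquad(\nu^2+q)^{-1/2}\le\sqrt z.$$

Each additional pair of mixing insertions thus costs at most a factor $\epsilon$ for neutralinos and $2u_2\le2\epsilon$ for charginos. Both series converge by Eq. (9).

With $D_a(q)=(p_a^2+q)(\nu^2+q)$ and $F_a(q)=(t\,{\rm Re}\,M_a\mu-q)/D_a(q)$, the terms of lowest order in the ${\rm Re}\,c^Lc^R$ and ${\rm Re}\,n^Ln^R$ parts of Eq. (10) are

$$T_W=w_2\int dz\,\big[2zF_2(q_{\tilde\nu})-(1-z)\langle F_2\rangle_L\big],$$

$$T_B=w_1\int dz\,(1-z)\left[\langle F_1\rangle_L-2\langle F_1\rangle_R+\frac{2q_0\,{\rm Re}\,M_1(\mu t-A_\mu^*)}{(p_1^2+q_1)(p_1^2+q_2)}\right].$$

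The brackets $\langle\cdot\rangle_L$ and $\langle\cdot\rangle_R$ are averages over $q_j$ with weights $|\Lambda_{j1}|^2$ and $|\Lambda_{j2}|^2$. These are the familiar mass insertion terms [16], with the smuon mixing kept exactly.

### 3.3 Leading terms

The constant in Eq. (4) comes from a partial cancellation between the charged and neutral wino loops. For $p,\nu,S\ge1$ and $D=(p^2+Sq_0)(\nu^2+Sq_0)$, we claim that

$$J\equiv\int dz\,\frac{3z-1}{D}\le\frac1{2p^2}.\tag{11}$$

Integration by parts gives $J=\frac12\int dz\,(1-z)(1+3z)\,\partial_z(1/D)$. The derivative is positive and decreases with $\nu$, so it suffices to take $\nu=1$. Then $p^2/D=z\psi$, where

$$\psi=\frac{p^2}{p^2+Sq_0}\cdot\frac{1+q_0}{1+Sq_0}.$$

Both factors are positive, nonincreasing and convex in $q_0$, and equal 1 at $q_0=0$. Thus $\psi$ is convex, and $f=(1-\psi)/q_0$ is nondecreasing in $z$. Using $\int(3z-1)z\,dz=\frac12$ and $\int(3z-1)(1-z)\,dz=0$, we find

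$$\tfrac12-p^2J=\int dz\,(3z-1)(1-z)\big[f(z)-f(\tfrac13)\big]\ge0,$$

which proves Eq. (11).

The smuons are not degenerate with the sneutrino. By convexity, however, $\langle1/D_2\rangle_L$ is at least the value of $1/D_2$ at $S=S_{\tilde\nu}+cw_2$. Also, for $S\ge1$,

$$-\partial_S\frac1D=\frac{q_0}{D}\left[\frac1{p^2+Sq_0}+\frac1{\nu^2+Sq_0}\right]\le\frac{2z(1-z)}{p^2}.$$

Together with Eq. (11) and $1/D\le z/p^2$, this gives

$$-\frac16\le p_2^2\int dz\left[\frac{2z}{D_2(q_{\tilde\nu})}-(1-z)\Big\langle\frac1{D_2}\Big\rangle_L\right]\le\frac12+\frac{w_2}6 .$$

The part of $T_W$ proportional to $t$ is therefore at most $\frac12\nu tu_2(1+w_2/3)$ in modulus.

For the bino we use $1/D_1\le z/p_1^2$ and $q_0/(p_1^2+q_0)^2\le1/(4p_1^2)$. The coefficient of $tw_1{\rm Re}(M_1\mu)/p_1^2$ in $T_B$ then lies between $-\frac13$ and $\frac16+\frac14=\frac5{12}$. The $A_\mu$ term is at most $u_1|A_\mu|/4\le\nu tu_1/12$. Together they are bounded by $\frac12\nu tu_1$.

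The remaining parts of $T_W$ and $T_B$ contain $q/D_a\le1/(p_a+\nu)^2\le1/(4p_a)$. Each consists of two terms of opposite sign, and is at most $u_a/4$ in modulus. Hence

$$|T_W+T_B|\le\frac{\nu t\epsilon}2\left(1+\frac{w_2}3\right)+\frac\epsilon4.\tag{12}$$

### 3.4 Remaining terms

The rest of Eq. (10) consists of three groups.

**(a) Higher orders in the gaugino–higgsino entries.** The remainder of $P_{a3}$ is at most $\sqrt{w_az}\,\epsilon/[p_a(1-\epsilon)]$. The corresponding chargino remainder is at most $\sqrt{2w_2z}\,2u_2/[p_2(1-2u_2)]$. Since $\int2z^{3/2}dz=\frac45$ and $\int(1-z)\sqrt z\,dz=\frac4{15}$, they contribute at most

$$\frac1{\cos\beta}\left[\frac85u_2+\frac4{15}(u_2+3u_1)\right]\frac\epsilon{1-2\epsilon}.\tag{13}$$

**(b) Higher orders multiplying the smuon mixing.** These come from

$$g_1(g_2P_{21}+g_1P_{11})\Lambda_{j1}^*\Lambda_{j2}-y^2P_{33}\Lambda^*_{j2}\Lambda_{j1}.$$

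The sum over $j$ gives the left–right entry of the smuon mass matrix, or its conjugate, times a divided difference in $S$. That entry has modulus at most $\frac43m_\mu\nu t$.

The zeroth order is included in $T_B$. The terms with $\ell\ge1$ pairs of insertions in $\sum_b\sqrt{w_1w_b}\,P_{b1}$ and in $w_yP_{33}$ contain $2\ell+1$ resolvents, and are together bounded by $(u_1+w_y)\epsilon^\ell\sqrt z$. Differentiating one resolvent with respect to $S$ multiplies this bound by at most

$$\frac{q_0}{2\sqrt{q(1+q)}}\le\frac12\sqrt{1-z}.$$

We have $\int(1-z)^{3/2}z^{1/2}dz=\pi/16$ and $\sum_{\ell\ge1}(2\ell+1)\epsilon^\ell\le3\epsilon/(1-2\epsilon)$. This group therefore contributes at most

$$\frac\pi4\,\nu t\,(u_1+w_y)\frac\epsilon{1-2\epsilon}.\tag{14}$$

**(c) The terms with $|c^{L,R}|^2$ and $|n^{L,R}|^2$.** The chargino term is positive. It involves diagonal entries of the resolvent divided by $\sqrt q$, and these entries are at most $1/[p_2(1-2\epsilon)]$ for the wino and $\sqrt z/(1-2\epsilon)$ for the higgsino. It is thus at most $(\frac\pi{16}u_2+\frac{16}{105}w_y)/(1-2\epsilon)$.

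The neutralino term is negative. Replacing $q_j$ by $q_0$ increases its modulus, and the unitarity of $\Lambda$ then bounds it by

$$\int dz\,(1-z)^2\sum_i\frac{\frac12|\sqrt{w_1}N_{i1}+\sqrt{w_2}N_{i2}|^2+2w_1|N_{i1}|^2+2w_y|N_{i3}|^2}{m_i^2+q_0}.$$

For the gaugino vectors $e=(\sqrt{w_1},\sqrt{w_2})$ and $e=(\sqrt{w_1},0)$, the series gives $\|e^TRe\|\le\epsilon/(1-\epsilon)$. In the last term we use $m_i\ge1$. The result is at most $\frac{5\pi}{32}\epsilon/(1-\epsilon)+w_y/6$. As the chargino and neutralino terms have opposite signs, this group contributes at most

$$\frac{\epsilon/2+w_y/6}{1-2\epsilon}.\tag{15}$$

For $t\ge3$ we have $1/\cos\beta\le1.06\,t$. Table 1 and $\nu\le5/4$ give $\frac\pi4\nu tw_y<\frac14$. Eqs. (13) and (14) then add up to at most $(2\nu t\epsilon+\frac14)\,\epsilon/(1-2\epsilon)$. Including Eqs. (12) and (15),

$$\frac{|\Delta a_\mu|}{a_0}\le\frac1{1-2\epsilon}\left\{\frac\epsilon2\left[\nu t\left(1+2\epsilon+\frac{w_2}3\right)+2\right]+\frac{w_y}6\right\}.$$

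The right side increases with $\epsilon$ and $\nu$. Inserting Eqs. (7) and (9) completes the proof of Eq. (4).

### 3.5 Optimality

Neglect $m_\mu$ relative to the other masses, and take $m_Z\to0$, $p_a\to\infty$ and $t\to\infty$ in units of $m$, with $A_\mu=0$. The terms of Sec. 3.4 are then negligible, and $\nu\to1$. At $\lambda=1$ the matrix $K-\Gamma$ is singular, so $|G|+B\ge(\nu^2-1)/(1+\nu s)$. With Eqs. (6) and (8) this gives $r\simeq(|G|+B)/2$.

For $\phi=0$, choose $\mu,M_2>0$, $S_{\tilde\nu}=1$ and a decoupled bino. Then $p_2^2J\to\frac12$, so $\Delta a_\mu\simeq a_0tu_2/2$, while $r\simeq u_2/2$. Thus $\Delta a_\mu/(a_0tr)\to1$, and **the coefficient $a_0$ cannot be lowered.**

For $\phi=\pi$, choose $\mu,M_2>0>M_1$ with $G=0$, so that $u_1\simeq u_2\equiv u$, and let all $S\to1$. Then $\Delta a_\mu\simeq a_0tu(\frac12+\frac13-\frac16)$ and $E\simeq u/\sin2\theta_W$. These models reach a fraction $\frac23\sin2\theta_W\simeq0.55$ of the bound. The $\sqrt r$ dependence at $\phi=\pi$ is therefore real, and its coefficient is too large by a factor of at most about 1.8.

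## 4. Dark Matter Detection

The first consequence of Eq. (4) is a lower bound on the scattering rate. Omitting the corrections displayed in Eqs. (3) and (4), it reads

$$|X|\gtrsim Z_h\left[\alpha\cos\frac\phi2+\frac{2m^2}{m_Z^2}\alpha^2\right],\qquad\alpha=\frac{|\Delta a_\mu|}{a_0\tan\beta}.\tag{16}$$

For heavy squarks, $Z$ exchange gives the spin-dependent neutron cross section $\sigma_n\simeq3.1\times10^{-38}X^2\ {\rm cm}^2$ [14,17]. Eq. (16) is a floor on this cross section, and no choice of phases removes it. It also quantifies the exclusion of pure higgsinos in Ref. [3]: as $r\to0$, only the last term of Eq. (4) survives, and it is below $2\times10^{-12}$ for $t\le60$ and $m\ge100$ GeV.

Spin-independent scattering is more constraining. The scalar coupling to a Standard-Model-like Higgs boson is $y_h=\partial m/\partial v=(2/v)\,{\rm Re}[\zeta(n_3\cos\beta-n_4\sin\beta)]$ [18]. Restoring units, Eqs. (5) and (6) give

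$$|y_h|=\frac{2X}{cv}\,\big(m+s|\mu|\cos\theta\big)\ge\frac{2X}{v}\,\big(m-s|\mu|\big).\tag{17}$$

If this exchange dominates, a nucleon matrix element $f_N=0.30$ gives $\sigma_{\rm SI}\simeq5.8\times10^{-43}y_h^2\ {\rm cm}^2$. Eqs. (16) and (17) then place a floor on $\sigma_{\rm SI}$ as well.

Read the other way, the same relations turn a null search into a ceiling on $\Delta a_\mu$. We take $t=50$, $m\ge100$ GeV and $Z_h\ge0.9$, and suppose that the neutralino is all of the dark matter. We represent the LZ limit [9] by the rounded-up form $\sigma_{\rm SI}<4\times10^{-47}(m/{\rm TeV})\ {\rm cm}^2$.

The higgsino rows of the eigenvalue equation imply $|\mu|\le m+m_Z\sqrt{(1-Z_h)/Z_h}<1.31\,m$. Eq. (17) then gives

$$r\le1.2\times10^{-3}\,({\rm TeV}/m)^{1/2}.\tag{18}$$

Table 2 follows by substituting this in Eqs. (3) and (4). For a neutralino making up a fraction $\xi$ of the dark matter, the right side of Eq. (18) is divided by $\sqrt\xi$.

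**Table 2.** Upper bounds on $10^{10}|\Delta a_\mu|$ for higgsino dark matter at $\tan\beta=50$, rounded upward.

| $m$ (GeV) | 100 | 150 | 300 | 500 | 700 | 1000 |
|---|---|---|---|---|---|---|
| $\phi=0$ | 13 | 9.1 | 5.8 | 4.2 | 3.4 | 2.6 |
| any $\phi$ | 170 | 81 | 29 | 15 | 9.2 | 5.8 |

The bounds decrease monotonically with $m$. A contribution of $10^{-9}$, the threshold used in Ref. [3], thus requires $m<150$ GeV with unified gaugino masses and $m<700$ GeV in general. In the unified case, every higgsino above 300 GeV contributes less than the uncertainty in Eq. (1), whatever the slepton masses. Table 2 does not include two-loop corrections to $\Delta a_\mu$, loop corrections to the scattering [19], or interference from heavy Higgs and squark exchange. The inequality (4) does not depend on the treatment of the scattering.

Nearly pure gauginos, which the scan of Ref. [3] also included, lie outside Table 1, and Eq. (16) does not extend to them. For a bino degenerate with the smuons, $\Delta a_\mu\simeq g_1^2m_\mu^2\mu t/(96\pi^2m^3)$ grows with $\mu$ [13], while $X\simeq c\,m_Z^2s_W^2/\mu^2$ falls. A future excess larger than Eq. (4) allows would therefore favor gaugino dark matter over higgsino dark matter.
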